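\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\mathbb P}
\newcommand{\Hy}{\mathbb H^\infty}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\Alt}{\mathfrak A}
\newcommand{\bp}{\operatorname{Bir}(\mathbb P^2)}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Ax}{Ax}
\DeclareMathOperator{\dist}{dist}
\newcommand{\case}[1]{\smallskip\noindent\textbf{#1}}

\title[Second derived subgroups and the Cremona group]{Second derived subgroups and the derived length\\ in the plane Cremona group}
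\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Furter and Hed\'en have shown that the largest derived length of a solvable group of birational transformations of the complex plane is $5$. We give a short proof. Its main step is that a finite solvable subgroup of the Cremona group which is abstractly the second derived subgroup of some group has derived length at most $3$. This follows from the Manin--Iskovskikh minimal models and elementary group theory. The classification of maximal algebraic subgroups, the Sarkisov program and birational rigidity are not used.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Write $DG=[G,G]$ for the commutator subgroup of a group $G$, and $G=D^0G\supseteq D^1G\supseteq\cdots$ for the derived series. The \emph{derived length} $\ell(G)$ of a solvable group is the number of non-trivial terms of this series. The supremum of $\ell(G)$ over the solvable subgroups $G$ of a group $\Gamma$ is denoted by $\psi(\Gamma)$. We study this invariant for the group $\bp$ of birational transformations of the complex projective plane. A subset of $\bp$ is \emph{bounded} when the degrees of its elements are bounded.

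The numbers $\psi(\GL_n(\C))$ were determined by Newman \cite{Newman}. Furter and Poloni \cite{FP} found the value $5$ for the affine group of $\C^2$ and for its group of polynomial automorphisms. Solvable subgroups of $\bp$ were described by D\'eserti \cite{Deserti} and then by Urech \cite{Urech}, who obtained $\psi(\bp)\le 8$. The exact value is a recent result of Furter and Hed\'en \cite{FH}, and our purpose is to give a simpler proof of it.

\begin{maintheorem}[Furter--Hed\'en]\label{thm:main}
We have $\psi(\bp)=5$: a solvable subgroup $H\subseteq\bp$ satisfies $\ell(H)\le5$, and equality holds for some $H$.
\end{maintheorem}

The hard case is that of a group $H$ which contains a loxodromic element and for which $F=D^2H$ is finite. In \cite{FH} it is shown first that $\ell(F)\le4$, and then that a finite group of derived length $4$ commutes with no loxodromic element. Both steps go through Blanc's eleven families of maximal algebraic subgroups \cite{Blanc}. The second also needs the equivariant Sarkisov program, superrigidity, and a theorem on invariant curves. We neither use nor reprove these two statements. Instead we forget the loxodromic element, and remember only that $F$ is a second derived subgroup.

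\begin{maintheorem}\label{thm:finite}
Let $F\subseteq\bp$ be a finite solvable group. If $F\simeq D^2H$ for some abstract group $H$, then $\ell(F)\le3$.
\end{maintheorem}

The reason is that whenever $H$ acts through a metabelian group, $D^2H$ acts trivially. For instance, $\Aut(\Sym_3)$ is metabelian, so $F$ cannot have $\Sym_3$ as a quotient by a characteristic subgroup. This remark disposes of all conic bundles at once, and the del Pezzo surfaces need only a little linear algebra in addition.

Theorem~\ref{thm:main} is deduced as follows. We may take $H$ finitely generated. The action on the Picard--Manin hyperbolic space then shows that either $H$ preserves a fibration of genus $0$ or $1$, or $D^2H$ is bounded. The first case is elementary. In the second, Theorem~\ref{thm:finite} applies if $D^2H$ is finite. If it is infinite, $H$ normalises a connected commutative algebraic group, whose orbits give the bound.

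Several ideas come from earlier work. The division by dynamical type rests on Cantat's results \cite{Cantat} and follows \cite{Deserti,Urech,FH}. The use of $D^2H$ in the loxodromic case is taken from \cite{FH}. The treatment of infinite bounded normal subgroups adapts Cantat's appendix to \cite{DP}. Using automorphisms of characteristic sections to show that a group is not a derived subgroup is a classical device; see \cite{ACCM} for this circle of questions. The new point is its application in Theorem~\ref{thm:finite}.

Section~\ref{sec:groups} contains the group theory, and Section~\ref{sec:finite} the proof of Theorem~\ref{thm:finite}. Section~\ref{sec:dynamics} treats fibrations, bounded groups and loxodromic elements. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}.

\section{Group-theoretic tools}\label{sec:groups}

We use freely the inequality $\ell(G)\le\ell(N)+\ell(G/N)$ for a normal subgroup $N$ of a solvable group $G$. \emph{Metabelian} means of derived length at most $2$. The normal subgroups of $\Sym_4$ are $1$, the Klein group $V$, $\Alt_4$ and $\Sym_4$, and we have $\Sym_4/V\simeq\Sym_3$.

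\subsection{Subgroups of $\PGL_2(\C)$}

By Klein's list, the finite solvable subgroups of $\PGL_2(\C)$ are the cyclic groups, the dihedral groups, $\Alt_4$ and $\Sym_4$. The next lemma is well known.

\begin{lemma}\label{lem:pgl2}
A solvable subgroup $G\subseteq\PGL_2(\C)$ is metabelian or isomorphic to $\Sym_4$. In particular $\psi(\PGL_2(\C))=3$ and $\psi(\GL_2(\C))\le4$.
\end{lemma}

\begin{proof}
For finite $G$, use the list. If $G$ is infinite, the identity component of its Zariski closure is non-trivial, connected and solvable. It therefore has one or two fixed points in $\p^1$, and $G$ permutes them. So $G$ embeds in $\C\rtimes\C^*$ or in $\C^*\rtimes\Z/2\Z$, and both are metabelian.
\end{proof}

An algebraic closure of $\C(t)$ is isomorphic to $\C$ as a field. Hence the automorphism group of a smooth projective curve of genus $0$ over $\C(t)$ embeds in $\PGL_2(\C)$. Recall also that the automorphism group of a smooth projective curve of genus $1$ in characteristic $0$ is metabelian: over an algebraic closure, it is an extension of a cyclic group by the translations.

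\begin{lemma}\label{lem:centreless}
If a solvable group $G$ has a normal subgroup $N$ isomorphic to $\Alt_4$ or $\Sym_4$, then $\ell(G)\le\max\{3,\ell(G/N)\}$.
\end{lemma}

\begin{proof}
The centre of $N$ is trivial, so the natural map $G\to\Aut(N)\times G/N$ is injective. Moreover $\Aut(N)\simeq\Sym_4$.
\end{proof}

\subsection{Second derived subgroups}

In this subsection $H$ is any group and $F=D^2H$. Note that $F$ is normal in $H$, as is every characteristic subgroup of $F$.

\begin{lemma}\label{lem:S4}
If $\varphi\colon F\to\Sym_4$ is a surjective homomorphism, then its kernel $N$ has a quotient isomorphic to $\Alt_4$ or $\Sym_4$.
\end{lemma}

\begin{proof}
Suppose not, and put $B=\varphi^{-1}(V)$. For $h\in H$, the group $\varphi(hNh^{-1})$ is normal in $\Sym_4$ and is a quotient of $N$, so it lies in $V$. The normal closure of $N$ in $H$ thus lies between $N$ and $B$, and so equals $N$ or $B$. In both cases $B$ is normal in $H$, because $B/N$ is characteristic in $F/N\simeq\Sym_4$.

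Now $H$ acts by conjugation on $F/B\simeq\Sym_3$. As $\Aut(\Sym_3)\simeq\Sym_3$ is metabelian, $F=D^2H$ acts trivially. This says that $\Sym_3$ is abelian, which is false.
\end{proof}

\begin{lemma}\label{lem:key}
Assume that $F$ is finite and solvable. Let $\varphi\colon F\to\PGL_2(\C)$ be a homomorphism whose kernel $N$ is abelian or embeds in $\PGL_2(\C)$. Then $\ell(F)\le3$.
\end{lemma}

\begin{proof}
If $N$ is $\Alt_4$ or $\Sym_4$, apply Lemmas~\ref{lem:pgl2} and~\ref{lem:centreless}. Otherwise $N$ is abelian or dihedral, and has no quotient $\Alt_4$ or $\Sym_4$. By Lemma~\ref{lem:S4} we have $\varphi(F)\not\simeq\Sym_4$. So $\varphi(F)$ is metabelian, that is, $D^2F\subseteq N$.

If $N$ is abelian we are done. If $N$ is a non-abelian dihedral group, its rotation subgroup $C$ is characteristic in $N$ and is its own centraliser in $N$. Since $\Aut(C)$ is abelian, $DF$ centralises $C$. Hence $D^2F\subseteq C$, and $D^3F=1$.
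\end{proof}

\section{Finite second derived subgroups}\label{sec:finite}

This section proves Theorem~\ref{thm:finite}. We rely on the following classical result (see \cite[\S3]{DI}), and on standard facts about del Pezzo surfaces \cite[Chapter~8]{Dolgachev} which are recalled where they are used.

\begin{theorem}[Manin, Iskovskikh]\label{thm:mmp}
Every finite subgroup of $\bp$ is birationally conjugate to a group $F$ of automorphisms of a smooth projective rational surface $X$ such that either $F$ preserves a conic bundle $X\to\p^1$, or $X$ is a del Pezzo surface and $\Pic(X)^F$ has rank one.
\end{theorem}

Let $F=D^2H$ be as in Theorem~\ref{thm:finite}, acting on such a surface $X$. \emph{We assume that $\ell(F)\ge4$ and derive a contradiction in each case.} In the del Pezzo case no $(-1)$-curve is $F$-invariant, since an invariant class is proportional to $K_X$. This excludes degree $7$ and the blow-up of $\p^2$ at one point.

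\subsection{Conic bundles and del Pezzo surfaces of degree $1$, $4$, $5$, $6$}\leavevmode

\case{Conic bundles.} The kernel of the action of $F$ on the base acts faithfully on the generic fibre, so it embeds in $\PGL_2(\C)$. Lemma~\ref{lem:key} gives $\ell(F)\le3$.

\case{Degree $1$.} The unique base point $p$ of $|-K_X|$ is fixed by $F$. Being finite, $F$ acts faithfully on $T_pX$. The kernel of $F\to\PGL(T_pX)$ consists of scalars, and Lemma~\ref{lem:key} applies.

\case{Degree $4$.} The anticanonical model of $X$ is the base locus of a pencil of quadrics in $\p^4$. The pencil has five singular members, whose vertices are the coordinate points in suitable coordinates. An element of $F$ acting trivially on the pencil fixes these points, so it is diagonal. Lemma~\ref{lem:key} applies to the action on the pencil.

\case{Degrees $5$ and $6$.} Here $\Aut(X)$ is $\Sym_5$ and $(\C^*)^2\rtimes(\Sym_3\times\Z/2\Z)$ respectively. A solvable subgroup of $\Sym_5$ lies in $\Sym_4$, $\Sym_3\times\Sym_2$ or $\Z/5\Z\rtimes\Z/4\Z$. In both degrees we get $\ell(F)\le3$.

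\subsection{The product of two projective lines}

Let $X=\p^1\times\p^1$. As $\Pic(X)^F$ has rank one, some $t\in F$ exchanges the two rulings. The group $DF$ lies in $\PGL_2(\C)\times\PGL_2(\C)$ and is normalised by $t$, so its two projections are isomorphic. Since $\ell(DF)\ge3$, both are isomorphic to $\Sym_4$. We may thus view $DF$ as a subgroup of $\Sym_4\times\Sym_4$ mapping onto each factor.

The kernel of each projection is a normal subgroup of the other factor. By Lemma~\ref{lem:S4}, applied to $DF=D^2(DH)$, this kernel contains $\Alt_4$. Therefore
\[ \Alt_4\times\Alt_4\subseteq DF\subseteq\Sym_4\times\Sym_4 .\]
It follows that $V\times1$ and $1\times V$ are the only minimal normal subgroups of $DF$. Indeed, let a normal subgroup contain $(a,b)$ with, say, $a\ne1$. Since $a$ does not centralise $\Alt_4$, taking commutators shows that this subgroup meets $\Alt_4\times1$ non-trivially, and so contains $V\times1$.

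The group $H$ permutes these two subgroups by conjugation, so $DH$ normalises each of them. But $t\in F\subseteq DH$ exchanges them, a contradiction.

\subsection{The projective plane and del Pezzo surfaces of degree $2$ and $3$}

Let $A$ be the last non-trivial term of the derived series of $F$. It is abelian, normal in $H$, and contained in $D^3F$. We first attach to $F$ a finite linear group $\widetilde F\subseteq\GL(W)$ with a \emph{non-scalar abelian} normal subgroup $\widetilde A$.

\case{Degrees $2$ and $3$.} Take $W=H^0(X,-K_X)^*$, of dimension $K_X^2+1$, with $\widetilde F=F$ and $\widetilde A=A$. In degree $3$ the surface $X$ is a cubic in $\p(W)$, so no non-trivial element of $F$ acts on $W$ as a scalar. In degree $2$ it is a double cover of $\p(W)$, and the covering involution acts on $W$ as $-I$. So the action on $W$ is again faithful, and the only possible non-trivial scalar in $F$ is $-I$. It has determinant $-1$, so it does not lie in $A\subseteq DF$.

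\case{The plane.} Take $W=\C^3$, and let $\widetilde F$ and $\widetilde A$ be the preimages of $F$ and $A$ in $\SL_3(\C)$. We must show that $\widetilde A$ is abelian. Otherwise there are $a,b\in\widetilde A$ with $[a,b]=\omega I$, where $\omega$ is a primitive cube root of unity. Taking determinants, we see that a subspace invariant under $a$ and $b$ has dimension divisible by $3$. So $a$ and $b$ act irreducibly.

Let $C\supseteq A$ be the centraliser in $\PGL_3(\C)$ of the images of $a$ and $b$. The homomorphism
\[ C\longrightarrow\langle\omega I\rangle\times\langle\omega I\rangle,\qquad g\longmapsto([g,a],[g,b]) \]
is injective by Schur's lemma, and it sends $a,b$ to generators of the target. Hence $A=C\simeq(\Z/3\Z)^2$, and $F/A$ acts faithfully on $A$. But $H$ acts on $A$ through $\GL_2(\mathbf F_3)$. So $F/A$ embeds in $D^2\GL_2(\mathbf F_3)$, which is the quaternion group of order $8$. This gives $\ell(F)\le1+2$, a contradiction.

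\medskip
In all three situations, let $W=W_1\oplus\dots\oplus W_r$ be the decomposition into the eigenspaces of distinct characters of $\widetilde A$, in order of decreasing dimension. We have $r\ge2$ and $\dim W\le4$, and $\widetilde F$ permutes the $W_i$.

If all the $W_i$ are lines, we obtain a homomorphism $F\to\Sym_4\subseteq\PGL_2(\C)$. If the dimensions are $(2,1)$, we obtain a homomorphism $F\to\PGL(W_1)\simeq\PGL_2(\C)$. In both cases the kernel is diagonal, and Lemma~\ref{lem:key} gives $\ell(F)\le3$.

There remains the case where $X=\{q=0\}$ is a cubic surface and the dimensions are $(2,1,1)$, $(2,2)$ or $(3,1)$. Then $F$ permutes the $W_i$ through a group of order at most $2$. So $DF$ preserves each $W_i$, and $A\subseteq D^2F$ acts on each $W_i$ by scalars \emph{of determinant one}. Moreover $F$ multiplies the cubic form $q$ by constants, so $A\subseteq DF$ fixes $q$.

\case{Dimensions $(2,1,1)$.} The characters of $A$ on $W_2$ and $W_3$ are both trivial, whereas they should be distinct.

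\case{Dimensions $(2,2)$.} The group $A$ acts by $\pm1$ on each $W_i$ and does not contain $-I$. So it is generated by an involution $\sigma$ acting as $-1$ on $W_1$, say, and as $1$ on $W_2$. This involution is central in $F$, so $F$ preserves $W_1$. For $w\in W_1$ we have $q(w)=q(\sigma w)=-q(w)$. Thus the line $\p(W_1)$ lies on $X$ and is an $F$-invariant $(-1)$-curve, which is impossible.

\case{Dimensions $(3,1)$.} In adapted coordinates $A$ contains $\operatorname{diag}(\omega,\omega,\omega,1)$, with $\omega$ a primitive cube root of unity. Hence $q=q_0(x,y,z)+cw^3$. As $X$ is smooth, so is the $F$-invariant plane cubic $E=\{q_0=0\}\subseteq\p(W_1)$. An element of $F$ acting trivially on $E$ is scalar on $W_1$ and preserves $W_2$, so it is diagonal. Since $\Aut(E)$ is metabelian, $\ell(F)\le1+2$.

\medskip
Every case has led to a contradiction, and Theorem~\ref{thm:finite} is proved.\qed

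\section{Derived-length bounds by dynamical type}\label{sec:dynamics}

\subsection{Groups preserving a fibration}

We say that $H\subseteq\bp$ \emph{preserves a fibration of genus $g$} if, on some smooth projective model, it permutes the general fibres of a morphism to $\p^1$, these fibres being irreducible of genus $g$.

\begin{proposition}\label{prop:fibration}
If a solvable group $H\subseteq\bp$ preserves a fibration of genus $0$ or $1$, then $\ell(H)\le5$.
\end{proposition}

\begin{proof}
Let $N$ be the kernel of the action on the base, so that $\ell(H/N)\le3$. If $N$ is metabelian, then $\ell(H)\le2+3$. Otherwise, as $N$ acts faithfully on the generic fibre, the genus is $0$ and $N\simeq\Sym_4$ by Lemma~\ref{lem:pgl2}. Then $\ell(H)\le3$ by Lemma~\ref{lem:centreless}.
\end{proof}

\subsection{Groups whose second derived subgroup is bounded}

The Zariski topology of $\bp$ has the following properties; see \cite[\S2]{BF}, in particular Corollary~2.18 and Remark~2.21 for the last one.
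\begin{itemize}
\item[(Z1)] Conjugation by any element is a homeomorphism.
\item[(Z2)] For each $d$, the maps of degree at most $d$ form a closed set. It is a continuous image of an algebraic variety, hence a Noetherian space.
\item[(Z3)] The closure of a bounded subgroup, with its induced topology, is a linear algebraic group acting rationally on $\p^2$.
\end{itemize}

\begin{proposition}\label{prop:bounded}
If $H\subseteq\bp$ is solvable and $D^2H$ is bounded, then $\ell(H)\le5$.
\end{proposition}

\begin{proof}
If $D^2H$ is finite, Theorem~\ref{thm:finite} gives $\ell(H)\le2+3$.

Suppose that $D^2H$ is infinite; we argue as Cantat does in the appendix to \cite{DP}. By (Z3), the closure of $D^2H$ is a solvable linear algebraic group of positive dimension. Let $U$ be the last non-trivial term of the derived series of its identity component. Then $U$ is a connected commutative linear algebraic group, normalised by $H$ because of (Z1). By Weil's regularisation theorem \cite{Weil}, $U$ acts regularly on a surface birational to $\p^2$.

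If no orbit is dense, the general orbits are curves, and they are rational because $U$ is a rational variety. By Rosenlicht's theorem \cite{Rosenlicht} they are the general fibres of a rational map to a curve, whose function field is the field of $U$-invariant rational functions. This curve is rational by L\"uroth's theorem, and $H$ preserves the field of invariants. So Proposition~\ref{prop:fibration} applies.

If there is a dense orbit, we may identify it with $U$, since $U$ is commutative and acts faithfully. Each $h\in H$ becomes a birational self-map of $U$ which normalises the translations. Its domain of definition is invariant under translations, so $h$ is everywhere defined. Hence $h$ is an automorphism of the algebraic group $U$ followed by a translation, and $H\subseteq U\rtimes\Aut(U)$. Now $U$ is $\C^2$, $\C\times\C^*$ or $(\C^*)^2$, and accordingly $\Aut(U)$ is $\GL_2(\C)$, $\C^*\times\{\pm1\}$ or $\GL_2(\Z)$. Each of these embeds in $\GL_2(\C)$, so $\ell(H)\le1+4$.
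\end{proof}

\subsection{Solvable groups with loxodromic elements}

The group $\bp$ acts by isometries on the Picard--Manin hyperbolic space $\Hy$ \cite[\S3]{Cantat}. The class $e_0$ of a line satisfies $\cosh\dist(e_0,ge_0)=\deg g$. So for any point $x\in\Hy$, a set $S\subseteq\bp$ is bounded if and only if $\dist(x,gx)$ is bounded for $g\in S$. A \emph{loxodromic} element $f$ has exactly two fixed points in $\partial\Hy$, and it acts as a non-trivial translation on the geodesic $\Ax(f)$ joining them.

The next lemma takes the place of \cite[Lemma~6.3]{Urech}, and has a short direct proof. For a similar use of Zariski closures, see \cite[\S2.1]{Zhao}.

\begin{lemma}\label{lem:ends}
Let $f\in\bp$ be loxodromic. An element $h\in\bp$ which fixes one endpoint of $\Ax(f)$ also fixes the other.
\end{lemma}

\begin{proof}
Choose $x\in\Ax(f)$. Replacing $f$ by $f^{-1}$ if necessary, we may assume that $h$ fixes $\xi=\lim_{n\to+\infty}f^nx$. Put $h_n=f^{-n}hf^n$, so that
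\[ \dist(x,h_nx)=\dist(f^nx,hf^nx). \]
The ray from $x$ to $\xi$ and its image under $h$ are asymptotic, so these distances are bounded for $n\ge0$. Thus $\{h_n\mid n\ge0\}$ is bounded.

For $k\ge0$, let $Z_k$ be the closure of $\{h_n\mid n\ge k\}$. By (Z2) these sets are bounded, and $Z_k=Z_{k+1}$ for some $k$. By (Z1) we have $Z_{k+1}=f^{-1}Z_kf$. So $Z_k$ is invariant under conjugation by all powers of $f$, and it contains $h_n$ for every $n\in\Z$. Therefore $\dist(f^nx,hf^nx)$ stays bounded as $n\to-\infty$, and $h$ fixes the other endpoint.
\end{proof}

\begin{proposition}\label{prop:loxodromic}
If a solvable group $H\subseteq\bp$ contains a loxodromic element $f$, then $D^2H$ is bounded.
\end{proposition}

\begin{proof}
Let $h\in H$ and $g=hfh^{-1}$. If the axes of $f$ and $g$ had no common endpoint, the ping-pong lemma would produce a non-abelian free subgroup of $H$. So $g$ fixes an endpoint of $\Ax(f)$, and hence both by Lemma~\ref{lem:ends}. This gives $h(\Ax(f))=\Ax(g)=\Ax(f)$.

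Thus $H$ acts by isometries on $\Ax(f)\simeq\R$. The isometry group of $\R$ is metabelian, so $D^2H$ fixes the points of the axis and is bounded.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

For groups without loxodromic elements we use the following result of Cantat \cite[Theorem~6.6 and Proposition~6.14]{Cantat}. See also \cite[Lemma~2.5]{Urech} for the case where the group contains a parabolic element.

\begin{theorem}[Cantat]\label{thm:cantat}
A finitely generated subgroup of $\bp$ with no loxodromic element is bounded or preserves a fibration of genus $0$ or $1$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
1) \emph{The upper bound.} Let $H\subseteq\bp$ be solvable. Every element of $D^5H$ lies in $D^5H_0$ for some finitely generated subgroup $H_0\subseteq H$, so we may assume that $H$ is finitely generated. By Proposition~\ref{prop:loxodromic} and Theorem~\ref{thm:cantat}, either $D^2H$ is bounded or $H$ preserves a fibration of genus $0$ or $1$. Propositions~\ref{prop:bounded} and~\ref{prop:fibration} give $\ell(H)\le5$ in these two cases.

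2) \emph{The lower bound} (cf.\ \cite[Proposition~3.16]{FP}). Let $O\subseteq\SL_2(\C)$ be the preimage of $\Sym_4\subseteq\PGL_2(\C)$, and let $G=\C^2\rtimes O\subseteq\bp$ be the corresponding solvable group of affine maps. The group $D^2O$ maps onto $V$, so it contains lifts $a,b$ of two distinct involutions of $V$. They satisfy $a^2=b^2=(ab)^2=-I$, whence $[a,b]=-I$. So $-I\in D^iG$ for all $i\le3$.

The commutator of the translation by $v$ with $-I$ is the translation by $2v$. By induction, $D^iG$ contains all translations for every $i\le4$. Hence $D^4G\ne1$, and $\ell(G)=5$.
\end{proof}

\end{document}
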